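# A short proof of the equivalence of $W^{1,p}$, reverse Hölder and weighted estimates for the Robin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Yang, D. Yang and W. Yuan proved that, for the Robin problem in a Lipschitz domain, the $W^{1,p}$ estimate is equivalent to a weak reverse Hölder inequality and to a family of weighted $W^{1,q}$ estimates, $p_0\le q\le p$. We give a short, self-contained proof that treats the whole closed range of $q$ at once. It uses no maximal operator, no good-$\lambda$ inequality, no Gehring lemma and no theorem about weights. It rests on an absorption argument that gains a logarithm rather than a power, and on a factorization of the scalar source term.

## 1. The theorem

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, let $A$ be a bounded measurable real matrix, and let $\alpha\in L^\infty(\partial\Omega)$. Fix $\frac n{n-1}<p_0<p<\infty$. For $s\ge p_0$ define $s_*>1$ by $1/s_*=1/s+1/n$.

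Functions on $\Omega$ are extended by zero. Balls are open, and $\lambda B$ is the concentric dilate of $B$. We write
$$
\mathcal Du=|u|+|\nabla u|,\qquad \langle\phi\rangle_{s,B}=|B|^{-1/s}\|\phi\|_{L^s(B)},
$$
$$
\mathcal L(u,\varphi)=\int_\Omega A\nabla u\cdot\nabla\varphi\,dx+\int_{\partial\Omega}\alpha u\varphi\,d\sigma .
$$
As in [11], a *solution* of the Robin problem with data $(\mathbf f,F)$ is a function $u\in W^{1,p_0}(\Omega)$ such that
$$
\mathcal L(u,\varphi)=\int_\Omega(-\mathbf f\cdot\nabla\varphi+F\varphi)\,dx\qquad\text{for all }\varphi\in C^\infty(\mathbb R^n).
$$
A *local solution in $B$* is a function $v\in W^{1,p_0}(B\cap\Omega)$ with $\mathcal L(v,\varphi)=0$ for all $\varphi\in C_c^\infty(B)$.

For $s\ge p_0$, let $(\mathrm R_s)$ be the following statement: for all $\mathbf f\in L^s(\Omega;\mathbb R^n)$ and $F\in L^{s_*}(\Omega)$ there is exactly one solution, and it satisfies
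$$
\|\mathcal Du\|_s\le M_s\big(\|\mathbf f\|_s+\|F\|_{s_*}\big).
$$

A weight is a locally integrable $\omega$ that is positive a.e., and $\omega(B)=\int_B\omega$. For $1\le\tau<\infty$ and $1<\beta\le\infty$, the classes $A_\tau$ and $RH_\beta$ are defined by the finiteness of
$$
[\omega]_{A_\tau}=\sup_B\,\langle\omega\rangle_{1,B}\langle\omega^{-1}\rangle_{1/(\tau-1),B},\qquad
[\omega]_{RH_\beta}=\sup_B\frac{\langle\omega\rangle_{\beta,B}}{\langle\omega\rangle_{1,B}},
$$
where $1/0=\infty$.

**Theorem** ([11, Theorem 1.1]). *Assume $(\mathrm R_{p_0})$. The following are equivalent.*

**(i)** *$(\mathrm R_p)$ holds.*

**(ii)** *There are $C_0>0$ and $r_0\in(0,\operatorname{diam}\Omega)$ with the following property. If $B=B(x,r)$, $r<r_0/4$, and either $x\in\partial\Omega$ or $2B\subset\Omega$, then every local solution $v$ in $2B$ satisfies*
$$
\langle\mathcal Dv\rangle_{p,B}\le C_0\langle\mathcal Dv\rangle_{p_0,2B}.
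$$

**(iii)** *Let $q\in[p_0,p]$ and $\omega\in A_{q/p_0}\cap RH_{(p/q)'}$. For all $\mathbf f\in L^q(\omega)$ and $F\in L^{q_*}(\omega^{q_*/q})$ the solution exists, and*
$$
\|\mathcal Du\|_{L^q(\omega)}\le C\big(\|\mathbf f\|_{L^q(\omega)}+\|F\|_{L^{q_*}(\omega^{q_*/q})}\big).
$$

*In each implication the new constants depend only on the constants in the assumed statements, on $n$, the exponents, $\|A\|_\infty$, $\|\alpha\|_\infty$ and the Lipschitz character of $\Omega$, and in* (iii) *on $[\omega]_{A_{q/p_0}}$ and $[\omega]_{RH_{(p/q)'}}$.*

The Lipschitz character consists of the Lipschitz constant, the size of the charts and the diameter. The statement differs in wording from [11] in three ways.

- There, (iii) is stated for $\omega\in A_\tau\cap RH_\beta$ with $\tau\le q/p_0$ and $\beta\ge(p/q)'$. By Hölder's inequality these weights lie in the class above, with no larger characteristics.
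- There, uniqueness is expressed by the words "the weak solution". It is used, for example, after (4.19).
- There, $A$ is symmetric and elliptic and $0\le\alpha\not\equiv0$. Once $(\mathrm R_{p_0})$ is assumed, we do not need these conditions.

### Previous proofs

Characterizations of this kind go back to Shen [9] for the Dirichlet problem. Geng [6] treated the Neumann problem. The method is the good-$\lambda$ argument of Caffarelli and Peral [4], whose weighted forms are due to Shen [9] and to Auscher and Martell [2].

In [11], (ii)⇒(iii) is proved through a weighted off-diagonal good-$\lambda$ theorem, applied separately to $\mathbf f$ and to $F$. That argument uses the Calderón–Zygmund decomposition, the Muckenhoupt–Wheeden theorem for the fractional maximal operator, and Gehring's lemma. The good-$\lambda$ theorem, [11, Theorem 3.1], requires $q>p_0$, so the endpoint $q=p_0$ needs a further argument. The proof of (i)⇒(ii) uses two duality arguments, the space $W^{-1/p,p}(\partial\Omega)$, and a second self-improvement lemma.

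There are three closely related later approaches.

- Dong and Li [5] derive the Robin reverse Hölder inequality from the conormal problem in a large class of domains. They pass to weights through a real-variable lemma of the same type as above.
- Shen [10, Theorem 2.1] proves a good-$\lambda$ theorem for an individual weight. It needs exponents strictly on both sides of $q$. He reaches $q=2$, $\omega\in A_1$ by adding the theorems of Meyers and Gehring.
- Saari, Wang and Wei [8] derive sparse bounds for the Dirichlet problem from reverse Hölder inequalities, with a fractional term for $F$. The weighted theory of sparse forms [3] then gives estimates in an open range of exponents.

### What is new

The theorem is known, and the contribution is its proof. There are two main simplifications, both new to my knowledge.

1. The lemma of §2 needs no room in the exponents on either side of $q$, so nothing has to be self-improved. The weight enters only through Hölder's inequality.
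2. The factorization $L^{q_*}(\omega^{q_*/q})=L^n\cdot L^q(\omega)$ lets us treat $F$ exactly like $\mathbf f$. This removes the off-diagonal theory.

For (i)⇒(ii) we keep the usual cutoff argument, as in [11], but write the Robin term as a volume integral. This removes the duality arguments and the fractional trace spaces.

Beyond basic measure theory, we use only the following textbook results:

- the finite Vitali lemma: a finite family of balls has a disjoint subfamily whose triples cover its union;
- the Hahn–Banach and Riesz–Thorin theorems;
- the boundedness of the trace $W^{1,1}(\Omega)\to L^1(\partial\Omega)$;
- the Sobolev–Poincaré inequality on a ball or a cylinder.

## 2. A real-variable lemma

For $\phi\ge0$ and $p_0\le q\le p$, Hölder's inequality and the definitions give
$$
\langle\phi\rangle_{p_0,B}^q\,\omega(B)\le[\omega]_{A_{q/p_0}}\int_B\phi^q\omega,\tag{1}
$$
$$
\int_B\phi^q\omega\le[\omega]_{RH_{(p/q)'}}\,\langle\phi\rangle_{p,B}^q\,\omega(B).\tag{2}
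$$
We need nothing else about weights.

We also use Whitney's covering. *If $U\subsetneq\mathbb R^n$ is open and $\Lambda\ge1$, then $U$ is covered by countably many balls $B_j$ such that*
$$
\sum_j\mathbf 1_{\Lambda B_j}\le(30\Lambda)^n\,\mathbf 1_U,\qquad 3\Lambda B_j\not\subset U.\tag{3}
$$
To see this, put $d(x)=\operatorname{dist}(x,U^c)$ and $B_x=B(x,d(x)/(2\Lambda))$ for $x\in U$. Choose a maximal family $B_j=B_{x_j}$ for which the balls $\frac15B_j$ are disjoint. For $y\in U$, the ball $\frac15B_y$ meets some $\frac15B_j$, and then $y\in B_j$ because $d$ is 1-Lipschitz. Clearly $\Lambda B_j\subset U$ and $3\Lambda B_j\not\subset U$. If $y\in\Lambda B_j$, then $\frac15B_j$ lies in $B(y,2d(y))$ and has radius at least $d(y)/(15\Lambda)$. Comparing volumes bounds the overlap.

**Lemma.** *Let $p_0\le q<\infty$, $\omega\in A_{q/p_0}$ and $N,\Lambda\ge1$. Let $G,g\in L^{p_0}(\mathbb R^n)$ be nonnegative, with $\int G^{p_0}\le N\int g^{p_0}$. Suppose that for every ball $B$ there are measurable $V,W\ge0$ such that $G\le V+W$ on $B$ and*
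$$
\int_BV^{p_0}\le N\int_{\Lambda B}g^{p_0},\qquad
\int_BW^q\omega\le N\,\langle G+g\rangle_{p_0,\Lambda B}^q\,\omega(B).\tag{4}
$$
*Then $\int G^q\omega\le C\int g^q\omega$, where $C$ depends only on $n,p_0,q,N,\Lambda$ and $[\omega]_{A_{q/p_0}}$.*

The splitting hypothesis follows [4, 9], and its weighted form follows [10]. Using level sets of the functions themselves, with a large parameter in front of the data, is an idea of Acerbi and Mingione [1]. Comparing a ball with its triple is a familiar device for non-doubling measures [7].

**Proof.** Let $K\ge1$, to be chosen at the end. Put
$$
H=\max(G,K^{1/p_0}g),\qquad S=\{H=G\},\qquad d\mu=H^{p_0}dx,\qquad h=H^{q-p_0}\omega,
$$
with $h=\omega$ if $q=p_0$. The measure $\mu$ is finite, and $h\,d\mu=H^q\omega\,dx$. We claim that for every $t>0$
$$
\int_{S\cap\{h>t\}}\min(h/t,K)\,d\mu\le C_*\,\mu(\{h>t\}).\tag{5}
$$
The constant $C_*$, like all constants in Steps 1–3, is independent of $t$ and $K$. Fix $t$ and let $E=\{h>t\}$.

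*Step 1: enlarging $E$.* Call a ball $B$ *heavy* if
$$
\mu(B\cap E)>\mu(3B\setminus E),
$$
and let $U$ be the union of all heavy balls. By Lebesgue's differentiation theorem, for a.e. $x\in E$ with $H(x)>0$, all small balls centred at $x$ are heavy. Hence $\mu(E\setminus U)=0$.

By Vitali's lemma, any compact $X\subset U$ is covered by the triples of finitely many disjoint heavy balls $B_i$. Therefore
$$
\mu(X\setminus E)\le\sum_i\mu(3B_i\setminus E)\le\sum_i\mu(B_i\cap E)\le\mu(E).
$$
It follows that $\mu(U)\le2\mu(E)$. So (5) will follow from
$$
\int_{S\cap U}\min(h/t,K)\,d\mu\le C\mu(U).\tag{6}
$$

*Step 2: one ball.* Let $B$ be a ball with $3\Lambda B\not\subset U$. Put
$$
B'=9\Lambda B,\qquad a=\langle H\rangle_{p_0,\Lambda B},\qquad m=\langle H\mathbf 1_{E^c}\rangle_{p_0,B'}.
$$
The ball $3\Lambda B$ is not heavy, so $\mu(\Lambda B)\le\mu(3\Lambda B)\le2\mu(B'\setminus E)$. Thus $a\le Cm$. By (1), and because $h\le t$ off $E$,
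$$
m^q\,\omega(B')\le C\int_{B'\setminus E}h\,d\mu\le Ct\,m^{p_0}|B'|.
$$
If $a>0$, then $m>0$, and $a^{q-p_0}\omega(B)\le Cm^{q-p_0}\omega(B')\le Ct|B|$. Multiplying by $a^{p_0}$ gives
$$
a^q\,\omega(B)\le Ct\,\mu(\Lambda B),\tag{7}
$$
which also holds if $a=0$.

At each point of $S\cap B$ we have $H=G$, and either $G\le2W$ or $G\le2V$. Hence, on $S\cap B$,
$$
\min(h/t,K)\,H^{p_0}=\min\big(t^{-1}G^q\omega,\;KG^{p_0}\big)\le t^{-1}(2W)^q\omega+K(2V)^{p_0}.
$$
Integrate this and use (4), (7), $G+g\le2H$ and $Kg^{p_0}\le H^{p_0}$:
$$
\int_{S\cap B}\min(h/t,K)\,d\mu\le Ct^{-1}a^q\omega(B)+C\int_{\Lambda B}Kg^{p_0}\le C\mu(\Lambda B).\tag{8}
$$

*Step 3: summation.* If $U\ne\mathbb R^n$, summing (8) over the balls in (3) gives (6). If $U=\mathbb R^n$, the left side of (6) is at most
$$
K\int G^{p_0}\le N\int Kg^{p_0}\le N\mu(U).
$$
This proves (6), and hence (5).

*Step 4: absorption.* Let $T>0$ and $h_T=\min(h,T)$. At every point,
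$$
\int_0^{h_T}\min(h/t,K)\,dt\ \ge\ \int_0^{h_T}\min(h_T/t,K)\,dt=(1+\log K)\,h_T .
$$
Integrating (5) over $0<t<T$ therefore gives
$$
(1+\log K)\int_Sh_T\,d\mu\le C_*\int h_T\,d\mu<\infty.
$$
Choose $K=e^{C_*}$. Then $\int_Sh_T\,d\mu\le C_*\int_{S^c}h_T\,d\mu$. Since $H=K^{1/p_0}g$ on $S^c$,
$$
\int h_T\,d\mu\le(1+C_*)\int_{S^c}H^q\omega\le(1+C_*)K^{q/p_0}\int g^q\omega .
$$
As $T\to\infty$, the left side increases to $\int H^q\omega\ge\int G^q\omega$. ∎

## 3. Proof that (ii) ⇒ (iii) ⇒ (i)

Statement (i) is the case $q=p$, $\omega=1$ of (iii), with uniqueness supplied by $(\mathrm R_{p_0})$. So assume (ii), and let $q,\omega,\mathbf f,F$ be as in (iii).

*Factoring $F$.* Let $J=\|F\omega^{1/q}\|_{q_*}$, which is the norm of $F$ in (iii). Where $F\ne0$, set
$$
k=\big(|F|\omega^{1/q}/J\big)^{q_*/n},\qquad f_0=|F|/k.
$$
Elsewhere set $k=f_0=0$. Since $1-q_*/n=q_*/q$,
$$
|F|=kf_0,\qquad\|k\|_n\le1,\qquad\|f_0\|_{L^q(\omega)}=J.
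$$
Put $g=|\mathbf f|+f_0$. Applying (1) on a ball containing $\Omega$ shows that $g\in L^{p_0}$. For every measurable $X$, Hölder's inequality gives $\|F\mathbf 1_X\|_{(p_0)_*}\le\|f_0\mathbf 1_X\|_{p_0}$. By $(\mathrm R_{p_0})$, the solution $u_X$ with data $(\mathbf f\mathbf 1_X,F\mathbf 1_X)$ exists, and
$$
\|\mathcal Du_X\|_{p_0}\le2M_{p_0}\|g\|_{L^{p_0}(X)}.\tag{9}
$$
In particular the solution $u=u_\Omega$ exists. It remains to show that $G=\mathcal Du$ satisfies $\|G\|_{L^q(\omega)}\le C\|g\|_{L^q(\omega)}$.

*Applying the Lemma.* Let $\Lambda=1+12\operatorname{diam}(\Omega)/r_0$, so that $\Lambda>8$. For a ball $B$ of radius $r$, put
$$
V=\mathcal Du_{\Lambda B},\qquad W=\mathcal D(u-u_{\Lambda B}).
$$
Then $G\le V+W$ and $W\le G+V$. Estimate (9) gives both $\int G^{p_0}\le C\int g^{p_0}$ and the first inequality in (4).

The function $u-u_{\Lambda B}$ is a local solution in $\Lambda B$. We claim that
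$$
\langle W\rangle_{p,B}\le C\langle W\rangle_{p_0,\Lambda B}.\tag{10}
$$
We may assume that $B$ meets $\Omega$. There are three cases.

- If $r\ge r_0/12$, then $\Omega\subset\Lambda B$, so $W=0$.
- If $r<r_0/12$ and $2B\subset\Omega$, apply (ii) to $B$.
- Otherwise $r<r_0/12$ and $2B$ contains a point $y\in\partial\Omega$. Apply (ii) to $B(y,3r)$, noting that $B\subset B(y,3r)$ and $B(y,6r)\subset8B$.

By (2), (10), $W\le G+V$ and (9),
$$
\int_BW^q\omega\le C\langle W\rangle_{p_0,\Lambda B}^q\,\omega(B)\le C\langle G+g\rangle_{p_0,\Lambda B}^q\,\omega(B).
$$
This is the second inequality in (4), and the Lemma gives (iii). ∎

## 4. Proof that (i) ⇒ (ii)

We begin with three observations.

**(a) Intermediate exponents.** The solution depends linearly on the data, and $1/s_*$ is an affine function of $1/s$. Apply the Riesz–Thorin theorem to $\mathbf f\mapsto(u,\nabla u)$ and to $F\mapsto(u,\nabla u)$. It shows that $(\mathrm R_{p_0})$ and $(\mathrm R_p)$ imply $(\mathrm R_s)$ for all $s\in[p_0,p]$.

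**(b) The Robin term is a volume integral.** By the trace inequality, $\psi\mapsto\int_{\partial\Omega}\alpha\psi\,d\sigma$ is a bounded functional on $W^{1,1}(\Omega)$. This space embeds in $L^1(\Omega)^{n+1}$ through $\psi\mapsto(\psi,\nabla\psi)$. By the Hahn–Banach theorem there are functions $b_0$ and $\mathbf b$, bounded by $C\|\alpha\|_\infty$, such that
$$
\int_{\partial\Omega}\alpha\psi\,d\sigma=\int_\Omega(b_0\psi+\mathbf b\cdot\nabla\psi)\,dx\qquad\text{for all }\psi\in W^{1,1}(\Omega).
$$

**(c) Sobolev–Poincaré.** There are $\kappa\ge2$ and $0<\rho<\min(1,\operatorname{diam}\Omega)$, depending only on the Lipschitz character, with the following property. If $B$ has radius $r\le\rho$, $s\in[p_0,p]$ and $v\in W^{1,s_*}(\kappa B\cap\Omega)$, then for some constant $c$
$$
\|v-c\|_{L^s(2B\cap\Omega)}\le C\|\nabla v\|_{L^{s_*}(\kappa B\cap\Omega)},\qquad|c|\le C\langle v\rangle_{1,\kappa B}.
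$$
If $2B\subset\Omega$, this is the usual inequality. If $2B$ misses $\Omega$, take $c=0$. Otherwise pick $y\in2B\cap\partial\Omega$ and write $\Omega$ near $y$ as $\{x_n>\gamma(x')\}$, where $\gamma$ is $L$-Lipschitz. The set
$$
O=\{|x'-y'|<4r,\ 0<x_n-\gamma(x')<4(1+L)r\}
$$
lies between $2B\cap\Omega$ and $\kappa B\cap\Omega$ for $\kappa=10+8L$. The bi-Lipschitz map $x\mapsto(x',x_n-\gamma(x'))$ takes $O$ onto a cylinder of fixed shape. So we may take $c$ to be the mean of $v$ over $O$.

*One Sobolev step.* Let $s\in[p_0,p]$, let $B$ have radius $r\le\rho$, and let $v$ be a local solution in $\kappa B$. We claim that
$$
\langle\mathcal Dv\rangle_{s,B}\le C\langle\mathcal Dv\rangle_{s_*,\kappa B}.\tag{11}
$$
We may assume that $Y=\langle\mathcal Dv\rangle_{s_*,\kappa B}$ is finite. Take $c$ from (c). Choose $\eta\in C_c^\infty(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$ and $|\nabla\eta|\le2/r$. Put $z=\eta(v-c)\in W^{1,p_0}(\Omega)$.

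For $\varphi\in C^\infty(\mathbb R^n)$, the product rule and the identity $\mathcal L(v,\eta\varphi)=0$ give
$$
\mathcal L(z,\varphi)=\int_\Omega\big((v-c)A\nabla\eta\cdot\nabla\varphi-\varphi\,A\nabla v\cdot\nabla\eta\big)\,dx-c\int_{\partial\Omega}\alpha\eta\varphi\,d\sigma .
$$
By (b) with $\psi=\eta\varphi$, the function $z$ is a solution with data
$$
\mathbf f=c\eta\,\mathbf b-(v-c)A\nabla\eta,\qquad
F=-A\nabla v\cdot\nabla\eta-c\,(b_0\eta+\mathbf b\cdot\nabla\eta).
$$
These data are supported in $2B$. Since $r\le1$ and $n/s_*=n/s+1$, observation (c) yields
$$
\|\mathbf f\|_s+\|F\|_{s_*}\le C|c|\,r^{n/s}+Cr^{-1}\|\nabla v\|_{L^{s_*}(\kappa B\cap\Omega)}\le Cr^{n/s}Y.
$$
By $(\mathrm R_s)$, including its uniqueness assertion, $\|\mathcal Dz\|_s\le Cr^{n/s}Y$. Since $\mathcal Dv\le\mathcal Dz+|c|$ on $B$, this proves (11).

*Iteration.* Define $s_j$ by $1/s_j=1/p+j/n$, so that $s_0=p$ and $s_{j+1}=(s_j)_*$. Let $\ell\le n$ be the first index with $s_\ell\le p_0$, and put $\lambda=\kappa^\ell$.

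Suppose that $B$ has radius at most $\rho/\lambda$ and that $v$ is a local solution in $\lambda B$. Apply (11) with exponent $s_j$ on $\kappa^jB$ for $j=0,\dots,\ell-1$, and then apply Hölder's inequality:
$$
\langle\mathcal Dv\rangle_{p,B}\le C\langle\mathcal Dv\rangle_{s_\ell,\lambda B}\le C\langle\mathcal Dv\rangle_{p_0,\lambda B}.\tag{12}
$$

Finally, let $B$ have radius $r\le\rho$, and let $v$ be a local solution in $2B$. Cover $B$ by at most $(3\lambda)^n$ balls $B_i$ of radius $r/\lambda$ centred in $B$. Each $\lambda B_i$ lies in $2B$, so summing (12) over the $B_i$ gives
$$
\langle\mathcal Dv\rangle_{p,B}\le C\langle\mathcal Dv\rangle_{p_0,2B}.
$$
This is (ii) with $r_0=\rho$, and the Theorem is proved. ∎
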